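\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ppsition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\given}{\,|\,}
\newcommand{\indic}{\mathbf 1}

\title{Standardness of monotonic Markov filtrations\\ on partially ordered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
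Janvresse, Laurent and de la Rue proved that a real monotonic Markov process with trivial tail has a generating parameterization, so that its filtration is standard. We prove this in every dimension, finite or infinite. On partially ordered spaces of bounded width, we show that a trivial tail implies standardness, and yields a generating parameterization if the monotonicity is realizable. Neither hypothesis can be removed. In particular, there is a monotonic Markov process on spaces of width at most five whose filtration is standard but has no generating parameterization.
\end{abstract}

{\bf Keywords:} Standard filtrations; generating parameterizations; stochastic monotonicity; partial orders.

{\bf MSC classification:} 60G05, 60J05, 60E15, 06A06.

\tableofcontents

\section{Introduction}

Vershik~\cite{Ver95} discovered that a filtration indexed by the nonpositive integers may have a trivial tail $\sigma$-field without being standard (see~\cite{ES,Ver17} for accounts of the theory). Janvresse, Laurent and de la Rue~\cite{JLR} found a class of processes for which this cannot happen. By their Theorem~3.6, a real Markov process with increasing kernels and trivial tail has a generating parameterization, a property which implies standardness. For $\RR^d$-valued processes that are monotonic coordinate by coordinate, their Theorem~4.5 gives standardness but no generating parameterization. We know of no later extension of these theorems.

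Section~\ref{sec:markov} contains a zero-one law for general Markov processes (Proposition~\ref{prop:zeroone}). It reduces standardness, or the existence of a generating parameterization, to making two trajectories agree with a probability bounded away from zero.

Our main result is Theorem~\ref{thm:main}, in Section~\ref{sec:monotonic}. It concerns processes made of finitely or countably many \emph{layers}, each partially ordered and evolving monotonically given the previous ones. If the layers have bounded width, or more generally if independent copies are comparable with a probability that does not tend to zero, then a trivial tail implies standardness. If the monotonicity can also be realized by updating functions, there is a generating parameterization. In Section~\ref{sec:multi} we deduce that the one-dimensional theorem of~\cite{JLR} holds in full for their multidimensional processes. We also treat the usual stochastic order on $\RR^p$.

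Section~\ref{sec:sharp} shows that the hypotheses are needed (Theorem~\ref{thm:sharp}). Standardness can fail when the width tends to infinity, however slowly. Without realizability, a generating parameterization can fail to exist in width five, although the filtration is standard. We do not know whether five can be lowered to two.

Comparability of trajectories is a familiar tool in the stability theory of monotonic chains (see~\cite{FS}), and synchronization of order-preserving random dynamical systems is studied in~\cite{FGS}. Here no stationarity is assumed, and the first part of Theorem~\ref{thm:main} does not require an order-preserving random map.

\subsection{Standardness and generating parameterizations}

We use the terminology of~\cite{JLR}. All $\sigma$-fields are completed, and filtrations are considered up to isomorphism. A filtration $\FF={(\FF_n)}_{n\le0}$ is \emph{Kolmogorovian} if $\FF_{-\infty}=\bigcap_n\FF_n$ is trivial. It is \emph{immersed} in a larger filtration $\GG$ if $\FF_{n+1}$ and $\GG_n$ are conditionally independent given $\FF_n$, for all $n<0$. It is \emph{standard} if it can be immersed in the filtration of a sequence of independent random variables.

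Let ${(U_n)}_{n\le0}$ be a sequence of random variables, with filtration $\UU$. It is a \emph{parameterization} of $\FF$ if, for every $n$, the variable $U_n$ is independent of $\FF_{n-1}\vee\UU_{n-1}$ and $\FF_n\subset\FF_{n-1}\vee\sigma(U_n)$. It is \emph{generating} if moreover $\FF_n\subset\UU_n$ for every $n$.

A filtration with a generating parameterization is standard~\cite[Lemma~1.5]{JLR}, and a standard filtration is Kolmogorovian. The converse of the first implication has caused some confusion (see~\cite{Sch}) and is listed as open in~\cite[Section~1.2]{JLR}. Theorem~\ref{thm:sharp} shows that it fails even for monotonic processes of bounded width.

\section{A zero-one law for the filtration of a Markov process}\label{sec:markov}

Let $X={(X_n)}_{n\le0}$ be a Markov process with filtration $\FF$. The variable $X_n$ takes its values in a standard Borel space $A_n$ and has law $\mu_n$. The Borel kernel $P_n$ gives the transition from $A_{n-1}$ to $A_n$.

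An \emph{updating function} for $P_n$ is a Borel map $f_n$, together with a random variable $U_n$, such that $f_n(x,U_n)$ has law $P_n(x,\cdot)$ for every $x$. Updating functions always exist. By Kolmogorov's extension theorem, any choice of them gives a parameterization of a copy of $X$ with $X_n=f_n(X_{n-1},U_n)$. We call ${(f_n,U_n)}_{n\le0}$ a \emph{representation} of $X$.

Suppose that $\LL(X_n\given\FF_{-\infty})=\mu_n$ for all $n$. The reversed martingale theorem then gives, for every $n$ and every bounded Borel function $g$ on $A_n$,
\begin{equation}\label{eq:forget}
\EE[g(X_n)\given X_m]\xrightarrow[m\to-\infty]{L^1}\EE[g(X_n)].
\end{equation}

\subsection{Schemes}

The next definition extends the Propp--Wilson coupling~\cite{PW}, in which trajectories from different states are driven by the same noise.

\begin{definition}
Let $m<n\le0$. A \emph{scheme} $\Phi$ from $m$ to $n$ consists of independent random variables $U=(U_{m+1},\dots,U_n)$, called its \emph{noise}, and Borel maps $\Phi_{m+1},\dots,\Phi_n$ with the following property. If $\bar X_m$ has law $\mu_m$ and is independent of $U$, then the variables $\bar X_t=\Phi_t(\bar X_m,U_{m+1},\dots,U_t)$ satisfy
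\[
\LL(\bar X_t\given\bar X_m,U_{m+1},\dots,U_{t-1})=P_t(\bar X_{t-1},\cdot),\qquad m<t\le n .
\]
The scheme is \emph{direct} if each $\bar X_t$ is measurable with respect to $\sigma(\bar X_m,\dots,\bar X_{t-1},U_t)$.
\end{definition}

Thus a general scheme may consult the past noise, whereas a direct scheme sees only its own past trajectory and the current noise. Two schemes on adjacent time intervals can be concatenated, using independent noises, and this preserves directness. A statement containing ``(direct)'' stands for two statements, one with this word throughout and one without it.

A \emph{target} at time $n$ is a Borel map $\xi$ from $A_n$ to a finite set. Given a scheme from $m$ to $n$, take independent variables $\bar X_m,\bar X'_m,U$, the first two having law $\mu_m$, and set
\begin{align*}
\kappa(\Phi,\xi)&=\PP\bigl(\xi(\Phi_n(\bar X_m,U))=\xi(\Phi_n(\bar X'_m,U))\bigr),\\
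g(\Phi,\xi)&=\max_\psi\PP\bigl(\xi(\Phi_n(\bar X_m,U))=\psi(U)\bigr).
\end{align*}
If $\pi_a(U)=\PP(\xi(\bar X_n)=a\given U)$, then $\kappa=\EE\sum_a\pi_a(U)^2$ and $g=\EE\max_a\pi_a(U)$. Hence
\begin{equation}\label{eq:gk}
g^2\le\kappa\le g .
\end{equation}
We say that $X$ is \emph{synchronized by (direct) schemes} if, for every target $\xi$ at every time, the supremum of $\kappa(\Phi,\xi)$ over (direct) schemes is $1$.

We shall use the following consequence of martingale convergence along refining finite partitions.
\begin{itemize}
\item[(A)] If $F(X_m,U)$ takes finitely many values and $\eps>0$, there are a target $\zeta$ at time $m$ and a Borel map $F_0$ such that $\PP\bigl(F(X_m,U)\ne F_0(\zeta(X_m),U)\bigr)\le\eps$.
\end{itemize}

The next lemma is a form of a classical concatenation argument (compare~\cite{ES,Lau} and~\cite[Theorem~3.27]{LR}).

\begin{lemma}\label{lem:concat}
If $X$ is synchronized by schemes, then $\FF$ is standard. If it is synchronized by direct schemes, then $\FF$ has a generating parameterization.
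\end{lemma}

\begin{proof}
For each $t$, choose targets ${(\xi_{t,j})}_{j\ge0}$ at time $t$ whose partitions refine one another and generate the Borel $\sigma$-field of $A_t$. We construct times $0=m_0>m_1>\cdots$ and a (direct) scheme from $m_{j+1}$ to $m_j$ for each $j$.

Suppose that the schemes between $m_j$ and $0$ have been chosen. By (A), there is a target $\zeta_j$ at time $m_j$ such that, for $m_j\le t\le0$, the variable $\xi_{t,j}(\bar X_t)$ equals a function of $(\zeta_j(\bar X_{m_j}),U_{m_j+1},\dots,U_t)$ outside an event of probability $2^{-j}$. Choose the next scheme so that $g(\,\cdot\,,\zeta_j)\ge1-2^{-j}$.

Each scheme carries $\mu_{m_{j+1}}$ to $\mu_{m_j}$. So Kolmogorov's theorem provides a process ${(\bar X_t,U_t)}_{t\le0}$ obeying all of them. If $\GG$ is its filtration, then $U_t$ is independent of $\GG_{t-1}$ and $\LL(\bar X_t\given\GG_{t-1})=P_t(\bar X_{t-1},\cdot)$. Thus $\bar X$ is a copy of $X$ whose filtration is immersed in $\GG$.

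For large $j$, the variable $\xi_{t,j}(\bar X_t)$ equals a $\UU_t$-measurable variable outside an event of probability $2^{1-j}$. Hence $\bar X_t$ is $\UU_t$-measurable and $\GG=\UU$, which proves standardness. If the schemes are direct, then $(U_t)$ is also a parameterization of the filtration of $\bar X$.
\end{proof}

\subsection{From partial to complete synchronization}

\begin{ppsition}\label{prop:zeroone}
Assume~\eqref{eq:forget}. Suppose there is $c>0$ such that every target $\xi$, at every time, admits a (direct) scheme with $\kappa(\Phi,\xi)\ge c$. Then $X$ is synchronized by (direct) schemes.
\end{ppsition}

\begin{proof}
Fix a target $\xi$ at time $n$, and let $s$ be the supremum of $\kappa(\,\cdot\,,\xi)$ over (direct) schemes. Let $\eps>0$, and take such a scheme $\Phi$ from $m$ to $n$, with noise $U$ and $\kappa:=\kappa(\Phi,\xi)>s-\eps$. We improve $\Phi$ by making an earlier attempt at synchronization. If that attempt fails, the two trajectories will be made almost independent before $\Phi$ starts.

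Put $F(x,u)=\xi(\Phi_n(x,u))$. For $l<m$ define
\[
\pi_a(u)=\PP(F(X_m,u)=a),\qquad \pi^l_a(x,u)=\PP(F(X_m,u)=a\given X_l=x),
\]
and $\Delta_l(x)=\EE\sum_a|\pi_a^l(x,U)-\pi_a(U)|$. By~\eqref{eq:forget} and dominated convergence, we can fix $l$ with $\int\Delta_l\,d\mu_l\le\eps$.

Choose updating functions between times $l$ and $m$, with noise $V$ independent of $U$. Let $\Theta(x,V)$ be the state they produce at time $m$ from the state $x$ at time $l$. By (A), there is a target $\zeta$ at time $l$ such that
\begin{equation}\label{eq:cells}
\PP\bigl(F(\Theta(X_l,V),U)\ne F_0(\zeta(X_l),V,U)\bigr)\le\eps
\end{equation}
for some $F_0$, where $X_l$ is independent of $(V,U)$. Take one independent copy $V^{(i)}$ of $V$ for each value $i$ of $\zeta$. Running the updating functions from $x$ with the noise $V^{(\zeta(x))}$ defines a direct scheme from $l$ to $m$.

Now concatenate a (direct) scheme ending at time $l$ with $p:=\kappa(\,\cdot\,,\zeta)\ge c$, the scheme just defined, and $\Phi$. Start two trajectories independently, drive them with the same noise, and let $Y,Y'$ be their states at time $l$. Both have law $\mu_l$, and the pair is independent of the later noise.

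On $\{\zeta(Y)=\zeta(Y')\}$ the trajectories use the same $V^{(i)}$. By~\eqref{eq:cells}, their final values of $\xi$ agree, apart from an event of probability at most $2\eps$. On $\{\zeta(Y)\ne\zeta(Y')\}$ they use independent noises up to time $m$. Given $Y=y$ and $Y'=y'$, they then agree with probability
\[
\EE\sum_a\pi_a^l(y,U)\,\pi_a^l(y',U)\ge\kappa-\Delta_l(y)-\Delta_l(y').
\]
Therefore $s\ge p+(1-p)\kappa-4\eps\ge c+(1-c)(s-\eps)-4\eps$. Letting $\eps\to0$ gives $s=1$.
\end{proof}

\section{Monotonic Markov processes with ordered layers}\label{sec:monotonic}

\subsection{Monotonicity, comparability and increasing representations}

Let $1\le d\le\infty$. For each integer $1\le k\le d$, let $E_k$ be a finite or countable power of $\RR$, with the coordinatewise order. Every countable partially ordered set embeds in such a space. From now on $A_n$ is a Borel subset of $\prod_kE_k$.

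The component $x^k\in E_k$ of a state $x$ is its $k$-th \emph{layer}. We say that the layers are \emph{real} if $E_k=\RR$ for all $k$. We write $x^{\le k}=(x^1,\dots,x^k)$, define $x^{<k}$ similarly, and set
\[
x\preceq_ky\iff x^{<k}=y^{<k}\ \text{ and }\ x^k\le y^k .
\]

\begin{definition}\label{def:monotonic}
The process $X$ is \emph{monotonic} if, for all $n,k$ and all $x\preceq_kx'$ in $A_{n-1}$, there is a coupling $(Y,Y')$ of $P_n(x,\cdot)$ and $P_n(x',\cdot)$ with $Y\preceq_kY'$ almost surely.

A representation $(f_n,U_n)$ is \emph{increasing} if, for all such $n,k,x,x'$, one has $f_n(x,U_n)\preceq_kf_n(x',U_n)$ almost surely.
\end{definition}

With a single layer, this is the usual stochastic monotonicity on a partially ordered space~\cite{KKO}. The existence of an increasing representation is then what Fill and Machida~\cite{FM} call \emph{realizable} monotonicity, and they show that it is a strictly stronger property.

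\begin{definition}
Let $c_n(k)=\PP(X_n\preceq_kX'_n)$, where $X_n$ and $X'_n$ are conditionally independent and identically distributed given $X_n^{<k}$. The \emph{comparability condition} is
\begin{equation}\label{eq:C}
\limsup_{n\to-\infty}c_n(k)>0\quad\text{for every }k.\tag{C}
\end{equation}
\end{definition}

The \emph{width} of a partially ordered set is the supremum of the sizes of its subsets of pairwise incomparable elements. Suppose that all the sets $\{x^k:x\in A_n,\ x^{<k}=y\}$ have width at most $w$. Among $w+1$ conditionally independent copies, two are then comparable, so
\begin{equation}\label{eq:width}
c_n(k)\ge\frac1{w(w+1)} .
\end{equation}
Thus~\eqref{eq:C} holds if each layer has bounded width along some sequence of times tending to $-\infty$.

For real layers, the Knothe--Rosenblatt construction~\cite{Kno,Ros} provides an increasing representation.

\begin{lemma}\label{lem:KR}
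A monotonic process with real layers has an increasing representation.
\end{lemma}

\begin{proof}
Fix $n$. Under $P_n(x,\cdot)$, let $Q^k(x,y;\cdot)$ be the conditional law of the $k$-th layer given that the previous layers equal $y$, chosen jointly Borel in $(x,y)$. Let $U_n=(U^1,U^2,\dots)$ consist of independent uniform variables. Define $Y=f_n(x,U_n)$ recursively, $Y^k$ being the $U^k$-quantile of $Q^k(x,Y^{<k};\cdot)$. Then $Y$ has law $P_n(x,\cdot)$; on the null event $\{Y\notin A_n\}$ we replace it by a fixed point of $A_n$.

If $x\preceq_jx'$, condition the coupling of Definition~\ref{def:monotonic} on its first $j-1$ layers. These layers have the same law under $P_n(x,\cdot)$ and $P_n(x',\cdot)$, and $Q^j(x,y;\cdot)$ is stochastically dominated by $Q^j(x',y;\cdot)$ for almost every $y$ under this law.

Now let $x\preceq_kx'$ and $Y'=f_n(x',U_n)$. For $j<k$ we have both $x\preceq_jx'$ and $x'\preceq_jx$, so the two conditional laws coincide almost everywhere. By induction on $j$, we get $Y^{<k}=Y'^{<k}$ almost surely. The domination for $j=k$ then gives $Y^k\le Y'^k$ almost surely.
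\end{proof}

\subsection{Standardness criterion}

We keep the labels of~\cite[Theorem~3.6]{JLR} for the following conditions.
\begin{enumerate}[(a)]
\item The filtration $\FF$ is standard.
\item It has a generating parameterization.
\item The parameterization given by any increasing representation is generating.
\item $\LL(X_n\given\FF_{-\infty})=\LL(X_n)$ almost surely, for all $n\le0$.
\item The tail $\sigma$-field $\FF_{-\infty}$ is trivial.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $X$ be a monotonic Markov process with $d\le\infty$ layers.
\begin{enumerate}[1)]
\item Under~\eqref{eq:C}, conditions {\rm(a)}, {\rm(d)} and {\rm(e)} are equivalent.
\item If~\eqref{eq:C} holds and $X$ has an increasing representation, they are also equivalent to {\rm(b)}.
\item If the layers are real, then every increasing representation satisfies
\[
\FF_n\subset\FF_{-\infty}\vee\UU_n\qquad(n\le0),
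\]
and the five conditions {\rm(a)--(e)} are equivalent.
\end{enumerate}
\end{thm}

The proof uses three tools. After applying an increasing homeomorphism to each real coordinate, we assume that all coordinates lie in $[0,1]$. Give these coordinates positive weights $\lambda_i$ of total sum $1$, and put
\[
\phi_k(x)=\sum\lambda_i\,x(i),\qquad\delta_k(x,x')=\sum\lambda_i\,|x(i)-x'(i)|,
\]
where $i$ runs over the coordinates of the first $k$ layers. Then
\begin{equation}\label{eq:linear}
x\preceq_kx'\implies\delta_k(x,x')=\phi_k(x')-\phi_k(x).
\end{equation}

\subsubsection{Tool 1: Truncation and lifting}

\begin{lemma}\label{lem:truncation}
Let $X$ be monotonic and let $k\le d$ be finite.
\begin{enumerate}[1)]
\item The process $X^{\le k}$ is Markovian with respect to $\FF$. After discarding null sets it is a monotonic process with $k$ layers, and it has an increasing representation if $X$ has one.
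\item Every (direct) scheme for $X^{\le k}$ is the projection of a (direct) scheme for $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x^{\le k}=x'^{\le k}$, then $x\preceq_kx'$ and $x'\preceq_kx$. So $\phi_k$ has the same mean under $P_n(x,\cdot)$ and $P_n(x',\cdot)$. By~\eqref{eq:linear}, the ordered coupling satisfies $Y^{\le k}=Y'^{\le k}$. Hence the projection of $P_n(x,\cdot)$ on the first $k$ layers depends only on $x^{\le k}$.

By the Jankov--von Neumann theorem~\cite[Theorem~18.1]{Kec}, there are a Borel set $B_n$ carrying the law of $X_n^{\le k}$ and a Borel map $\sigma_n\colon B_n\to A_n$ with $\sigma_n(y)^{\le k}=y$. The projections of $P_n(\sigma_{n-1}(y),\cdot)$ and $f_n(\sigma_{n-1}(y),\cdot)$ are the required kernels and updating functions. Removing null sets from $B_{-1},B_{-2},\dots$ in turn ensures that the $n$-th kernel maps $B_{n-1}$ into $B_n$.

For 2), add an independent uniform variable to the noise at each time $t$. Use it to sample $\bar X_t$ from $P_t(\bar X_{t-1},\cdot)$, conditioned on its first $k$ layers taking the value prescribed by the given scheme. Given the past, this value is distributed according to the projection of $P_t(\bar X_{t-1},\cdot)$. So we obtain a scheme, which is direct if the given one is.
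\end{proof}

\subsubsection{Tool 2: Ordered trajectories}

The next identity adapts the use of linear metrics in~\cite[Lemma~3.11]{JLR}. For $m<n$, put $h_m(x)=\EE[\phi_k(X_n)\given X_m=x]$, computed with the kernels.

\begin{lemma}\label{lem:ordered}
Let ${(Y_t)}_{m\le t\le n}$ and ${(Z_t)}_{m\le t\le n}$ both be Markovian with kernels $P_t$ with respect to a common filtration. Let $C\in\sigma(Y_m,Z_m)$ be an event on which $Y_n\preceq_kZ_n$ almost surely. Then
\[
\EE[\delta_k(Y_n,Z_n)\indic_C]=\EE\bigl[(h_m(Z_m)-h_m(Y_m))\indic_C\bigr].
\]
\end{lemma}

\begin{proof}
Apply~\eqref{eq:linear} on $C$ and condition on $(Y_m,Z_m)$.
\end{proof}

\subsubsection{Tool 3: Adding one layer}

\begin{lemma}\label{lem:layer}
Let $X$ be a monotonic process with $k<\infty$ layers satisfying~\eqref{eq:forget}, and assume that $c:=\limsup_{m\to-\infty}c_m(k)>0$. If $X^{<k}$ is synchronized by schemes, then so is $X$. The same holds for direct schemes if $X$ has an increasing representation.
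\end{lemma}

For $k=1$ the process $X^{<k}$ is constant, and the assumption on it is void.

\begin{proof}
Fix a target $\xi$ at time $n$. By Proposition~\ref{prop:zeroone} and~\eqref{eq:gk}, it is enough to find a (direct) scheme with $g(\,\cdot\,,\xi)\ge c/2$.

Let $m<n$ and let $\bar X_m$ have law $\mu_m$. With an independent uniform variable $W$, sample $Z_m$ from the conditional law of $X_m$ given $X_m^{<k}=\bar X_m^{<k}$. Then $Z_m$ is a function of $(\bar X_m^{<k},W)$, it has law $\mu_m$, and the event $C=\{\bar X_m\preceq_kZ_m\}$ has probability $c_m(k)$. We include $W$ in the noise at time $m+1$.

Continue the reference trajectory by $Z_t=f_t(Z_{t-1},U_t)$, with updating functions $f_t$. We define $\bar X_t$ in such a way that $\bar X_t\preceq_kZ_t$ on $C$.
\begin{itemize}
\item If $X$ has an increasing representation, use it for the $f_t$ and put $\bar X_t=f_t(\bar X_{t-1},U_t)$. This is a direct scheme.
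\item In general, choose couplings $\Lambda_t(x,z)$ of $P_t(x,\cdot)$ and $P_t(z,\cdot)$ which depend measurably on $(x,z)$ and are carried by $\preceq_k$ when $x\preceq_kz$. Such a choice exists: the probability measures carried by the closed relation $\preceq_k$ on the ambient cube form a compact set, so the continuous map sending them to their marginals has a Borel right inverse~\cite[Theorem~18.18]{Kec}. With an additional uniform variable, sample $\bar X_t$ from the first component of $\Lambda_t(\bar X_{t-1},Z_{t-1})$, conditioned on the second being $Z_t$. This is a scheme.
\end{itemize}
In both cases, Lemma~\ref{lem:ordered} and~\eqref{eq:forget} give
\begin{equation}\label{eq:close}
\EE[\delta_k(\bar X_n,Z_n)\indic_C]\le2\,\EE\bigl|h_m(X_m)-\EE\phi_k(X_n)\bigr|\xrightarrow[m\to-\infty]{}0 .
\end{equation}

By Lusin's theorem, there are a compact set $K\subset A_n$ with $\mu_n(K)\ge1-c/20$ and a number $\eta>0$ such that any two points of $K$ at $\delta_k$-distance less than $\eta$ have the same value of $\xi$. Fix $m$ such that $c_m(k)\ge9c/10$ and the left side of~\eqref{eq:close} is at most $\eta c/10$. Since $\bar X_n$ and $Z_n$ both have law $\mu_n$,
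\[
\PP\bigl(\xi(\bar X_n)=\xi(Z_n)\bigr)\ge\frac{9c}{10}-\frac{2c}{20}-\frac c{10}=\frac{7c}{10}.
\]

Now $\xi(Z_n)$ is a function of $\bar X_m^{<k}$ and of the noise. By (A), outside an event of probability $c/10$ it is a function of the noise and of $\zeta(\bar X_m^{<k})$, for some target $\zeta$ of $X^{<k}$. Choose a (direct) scheme for $X^{<k}$ ending at time $m$ with $g(\,\cdot\,,\zeta)\ge1-c/10$. Lift it by Lemma~\ref{lem:truncation} and place it before our scheme. In the concatenation, $\xi(\bar X_n)$ equals a function of the noise with probability at least $c/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The implications (b)$\Rightarrow$(a)$\Rightarrow$(e)$\Rightarrow$(d) always hold.

\medskip\noindent\emph{Assertions 1) and 2).} Assume (d) and~\eqref{eq:C}. Each $X^{\le k}$ satisfies~\eqref{eq:forget}, being Markovian with respect to $\FF$. By Lemmas~\ref{lem:truncation} and~\ref{lem:layer} and induction on $k$, each $X^{\le k}$ is synchronized by schemes, and by direct schemes under the hypothesis of~2).

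Any target of $X$ at time $n$ coincides, outside a set of arbitrarily small $\mu_n$-measure, with a target depending on finitely many layers. Lifting the corresponding schemes shows that $X$ itself is synchronized by (direct) schemes. Lemma~\ref{lem:concat} gives (a), respectively (b).

\medskip\noindent\emph{Assertion 3).} Take an increasing representation and put $\HH_n=\FF_{-\infty}\vee\UU_n$. On an extension of the probability space, let $X'$ be such that $X$ and $X'$ are conditionally independent and identically distributed given $\HH_0$. Then $X'_t=f_t(X'_{t-1},U_t)$ for all $t$.

The sequence ${(U_t)}_{t>m}$ is independent of $\sigma(X_m)\vee\HH_m$. Consequently
\begin{equation}\label{eq:adapted}
\LL(X_m\given\HH_0)=\LL(X_m\given\HH_m),
\end{equation}
and the pair $(X_m,X'_m)$ is independent of ${(U_t)}_{t>m}$.

We show by induction on $k$ that $X_n^{\le k}=X_n'^{\le k}$ almost surely for all $n$. Suppose this holds for $k-1$, and let $m<n$. As the $k$-th layer is real, either $X_m\preceq_kX'_m$ or $X'_m\preceq_kX_m$, and the representation preserves each relation up to time $n$. Applying Lemma~\ref{lem:ordered} to both events,
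\[
\EE\,\delta_k(X_n,X'_n)\le2\,\EE|h_m(X_m)-h_m(X'_m)|\le4\,\EE\bigl|h_m(X_m)-\EE[\phi_k(X_n)\given\FF_{-\infty}]\bigr| .
\]
The second inequality holds because $X_m$ and $X'_m$ have the same conditional law given $\FF_{-\infty}$. The right side tends to $0$ as $m\to-\infty$, by the reversed martingale theorem. This completes the induction.

Thus $X_n=X'_n$, so the conditional law of $X_n$ given $\HH_0$ is a Dirac mass. By~\eqref{eq:adapted}, $X_n$ is $\HH_n$-measurable. This is the stated inclusion, and it gives (e)$\Rightarrow$(c). Lemma~\ref{lem:KR} gives (c)$\Rightarrow$(b). Finally,~\eqref{eq:C} holds by~\eqref{eq:width} with $w=1$, so (d)$\Rightarrow$(e) by assertion~1).\qed

\section{Multidimensional monotonic Markov processes}\label{sec:multi}

\subsection{Well-ordered couplings}

In~\cite[Definition~4.1]{JLR}, an $\RR^d$-valued process is called monotonic if the transition laws from any two states $x,x'$ have a \emph{well-ordered} coupling $(Y,Y')$, depending measurably on $(x,x')$. This means that, for every $k$, one has $Y(k)\le Y'(k)$ almost surely if $x(k)\le x'(k)$, and $Y(k)\ge Y'(k)$ almost surely if $x(k)\ge x'(k)$. The process is \emph{identifiable} if each map $x\mapsto P_n(x,\cdot)$ is injective.

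\begin{cor}
Let $X$ be an $\RR^d$-valued process, $d\le\infty$, which is monotonic in the sense of~\cite{JLR}. Regard its coordinates as layers. Then {\rm(a)--(e)} are equivalent, and under these conditions the Knothe--Rosenblatt parameterization is generating. If $X$ is identifiable, they are also equivalent to $\LL(X_0\given\FF_{-\infty})=\LL(X_0)$.
\end{cor}

\begin{proof}
A well-ordered coupling has $Y(j)=Y'(j)$ whenever $x(j)=x'(j)$. Hence it preserves every relation $\preceq_k$, and assertion~3) of Theorem~\ref{thm:main} applies.

The same observation shows that the law of $X_{n+1}(j)$ given $X_n=x$ depends only on $x(j)$. So each coordinate is Markovian with respect to $\FF$: the additional property called \emph{strong monotonicity} in~\cite{JLR} is in fact automatic. For strongly monotonic identifiable processes, \cite[Theorem~4.8]{JLR} states that standardness is equivalent to $\LL(X_0\given\FF_{-\infty})=\LL(X_0)$.
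\end{proof}

Assertion~3) of Theorem~\ref{thm:main} covers more processes than this corollary. Well-ordered couplings force each coordinate to be a Markov process by itself, whereas in Definition~\ref{def:monotonic} the transitions of a layer may depend arbitrarily on the previous layers.

\subsection{The usual stochastic order}

We now view $\RR^p$ as a single layer. Recall that a random vector is \emph{associated} if any two bounded increasing functions of it have nonnegative covariance.

\begin{cor}
Let $X$ take its values in $\RR^p$, $p<\infty$, with kernels that are increasing for the coordinatewise order. Assume that along some sequence of times tending to $-\infty$, one of the following holds:
\begin{enumerate}[(i)]
\item $X_n$ is associated;
\item after an increasing affine normalization of each coordinate, $X_n$ converges in law to a nondegenerate Gaussian vector.
\end{enumerate}
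Then $\FF$ is standard if and only if it is Kolmogorovian. If $X$ has an increasing representation, this is also equivalent to the existence of a generating parameterization.
\end{cor}

\begin{proof}
We check~\eqref{eq:C}. In case (i), let $a$ be a vector of medians of $X_n$. Association gives $\PP(X_n\le a)\ge2^{-p}$ and $\PP(X_n\ge a)\ge2^{-p}$, so $c_n(1)\ge4^{-p}$. In case (ii), apply the portmanteau theorem to the open set $\{(x,x'):x(i)<x'(i)\text{ for all }i\}$, which has positive measure for two independent copies of the limit.
\end{proof}

\section{Sharpness of the criterion}\label{sec:sharp}

All processes in this section have one layer and finite state spaces. A \emph{chain} is a totally ordered set.

\begin{thm}\label{thm:sharp}
\begin{enumerate}[1)]
\item Let $w_n\ge1$ tend to infinity as $n\to-\infty$. There is a monotonic process whose filtration is Kolmogorovian but not standard, such that $A_n$ has width at most $w_n$ and $c_n(1)\ge1/w_n$. It has an increasing representation.
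\item There is a monotonic process, with every $A_n$ of width at most $5$, whose filtration is standard but has no generating parameterization. Moreover, $A_n$ is a chain for infinitely many $n$, and there are chains $C_n\subset A_n$ with $\PP(X_n\in C_n)\to1$.
\item There is a monotonic process of width $2$ satisfying {\rm(b)} but not {\rm(c)}.
\end{enumerate}
\end{thm}

\subsection{Unordered state spaces}

If no two distinct states are comparable, every Markov process is monotonic and every representation is increasing. This gives assertions 1) and 3).

For 1), let ${(S_j)}_{j\le0}$ be the split-word process on two letters. Here $S_j=(W_j,\eps_j)$, where $W_j$ is a uniform word of length $2^{|j|}$, equal to the left or right half of $W_{j-1}$ according to a fair coin $\eps_j$ independent of the past. Its filtration is Kolmogorovian and not standard~\cite{Smo,ES}.

Choose times $0\ge n_0>n_{-1}>\cdots$ such that $S_j$ takes at most $w_n$ values whenever $n\le n_j$. Put $X_n=S_j$ for $n_{j-1}<n\le n_j$, and let $X_n$ be constant for $n>n_0$. Then $|A_n|\le w_n$, so $c_n(1)\ge1/w_n$. The filtration ${(\FF_{n_j})}_{j\le0}$ is that of $S$. Hence $\FF$ is Kolmogorovian, and it is not standard because extraction preserves both immersion and product type.

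For 3), let the $X_n$ be independent and uniform on the unordered set $\mathbb Z/2\mathbb Z$. Condition (b) is clear. In the representation $X_n=X_{n-1}+U_n$, however, $X_0$ is independent of $\UU_0$.

\subsection{A gap between ordered couplings and common noise}

A \emph{circuit} is a finite sequence of increasing Markov kernels between finite partially ordered sets. A \emph{common-noise pair} for a circuit consists of two trajectories with deterministic initial states, each a Markov chain with these kernels, of the form
\[
Y_t=g_t(Y_0,\dots,Y_{t-1},U_t),\qquad Y'_t=g'_t(Y'_0,\dots,Y'_{t-1},U_t),
\]
where the $U_t$ are independent. The rules $g_t$ and $g'_t$ may differ. Conditionally on $U_1,\dots,U_t$, the continuation of a common-noise pair is again a common-noise pair. We use this repeatedly.

The third step of the next circuit is a variant of~\cite[Example~1.1]{FM}. The estimate for it is the Bell inequality of Clauser, Horne, Shimony and Holt~\cite{CHSH}.

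\begin{lemma}\label{lem:bell}
There is a circuit from $\{0<1\}$ to $\{0<1\}$, whose state spaces have at most four points, with the following properties. The output is $1$ with probability $1/2$ from input $0$, and with probability $5/8$ from input $1$. In every common-noise pair with different inputs, the outputs differ with probability at least $3/16$.
\end{lemma}

\begin{proof}
There are five steps. Each choice between two alternatives is fair.
\begin{enumerate}
\item The state $0$ goes to $a_1$ or $a_2$, and $1$ goes to $b$. The order is $a_1,a_2<b$.
\item Each $a_i$ stays in place, and $b$ goes to $b_1$ or $b_2$. The order is $a_i<b_j$ for all $i,j$.
\item The state moves to $\{0,1\}^2$, with the product order:
\[
a_1\to00\text{ or }11,\quad a_2\to01\text{ or }10,\quad b_1\to10\text{ or }11,\quad b_2\to01\text{ or }11 .
\]
\item The state $z=z_1z_2$ goes to $z_1$ or $1+z_2$, in the chain $\{0<1<2\}$.
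\item The state $y$ goes to $1$ with probability $y/2$, and otherwise to $0$.
\end{enumerate}
All five kernels are increasing. For the third, the two images of any $a_i$ can be matched in an ordered way with those of any $b_j$. Write $|z|=z_1+z_2$. From $z$, the output is $1$ with probability $(1+|z|)/4$. The mean of $|z|$ is $1$ from input $0$ and $3/2$ from input $1$, which gives the stated output laws.

Consider a common-noise pair with inputs $0$ and $1$. After step~2 its states are $a_I$ and $b_J$, where $I$ is a function of $U_1$ and $J$ is a function of $U_2$. These two indices determine the respective histories. The states after step~3 are therefore $\alpha_I$ and $\beta_J$, where $\alpha_1,\alpha_2,\beta_1,\beta_2$ are functions of $U_3$ with the laws listed in step~3. The variables $I,J,U_3$ are independent.

The events $G_1=\{\alpha_1=11\}$, $G_2=\{\alpha_2=01\}$ and $H_j=\{\beta_j=11\}$ all have probability $1/2$. For $(i,j)=(2,1),(1,1),(1,2),(2,2)$, the event $\{\alpha_i\not\le\beta_j\}$ is respectively
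\[
G_2\setminus H_1,\qquad G_1\setminus H_1,\qquad G_1\setminus H_2,\qquad G_2^c\setminus H_2 .
\]
These have the same probabilities as $G_2\setminus H_1$, $H_1\setminus G_1$, $G_1\setminus H_2$ and $H_2\setminus G_2^c$, which together cover $G_2$. So the four probabilities sum to at least $1/2$, and $\PP(\alpha_I\not\le\beta_J)\ge1/8$. Since $\|\beta-\alpha\|_1\ge|\beta|-|\alpha|+2\cdot\indic_{\alpha\not\le\beta}$, we obtain
\[
\EE\|\beta_J-\alpha_I\|_1\ge\tfrac12+\tfrac14=\tfrac34 .
\]

From $z$, the state $y$ after step~4 satisfies $\PP(y\ge1)=(1+z_1)/2$ and $\PP(y\ge2)=z_2/2$. Any coupling of this step from $z$ and $z'$ thus has $\EE|y-y'|\ge\|z-z'\|_1/2$. Any coupling of step~5 gives different outputs with probability at least $|y-y'|/2$. The result is at least $\frac34\cdot\frac14=\frac3{16}$.
\end{proof}

A \emph{test of length $\nu$} is the concatenation of $\nu$ copies of this circuit. Let $p_0$ and $p_1$ be its probabilities of output $1$ from inputs $0$ and $1$. Then
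\begin{equation}\label{eq:test}
\tfrac12\le p_0<p_1\le\tfrac58,\qquad p_1-p_0=8^{-\nu}.
\end{equation}
In a common-noise pair with different inputs, the outputs of the test differ with probability at least
\[
\gamma:=(3/16)^\nu .
\]
This is much larger than $8^{-\nu}$. Over $7^\nu$ tests, the difference between the two output laws remains negligible, but a common-noise pair will almost certainly disagree.

\subsection{Amplification in bounded width}

We exploit this gap by waiting for a long block of positive tests, as in the tribes function of Ben-Or and Linial~\cite{BL}. Write $[N]$ for the chain $\{1<\dots<N\}$.

\begin{lemma}\label{lem:window}
Let $N\ge2$, $M\ge4$ and $0<\theta<1$. There is a circuit from $[N]$ to $[M]$ with the following properties.
\begin{enumerate}[(i)]
\item Each of its state spaces is a union of five chains, one of which contains the state with probability at least $1-\theta$ for every input.
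\item The output laws from any two inputs are at total variation distance at most $1/2$, and their atoms have mass at most $3/\sqrt M$.
\item In every common-noise pair with different inputs, the outputs are equal with probability at most $3/\sqrt M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be a large integer and $T=7^\nu$.

\emph{Rounds.} During a round the state is a pair $(e,r)$, with the product order. The component $r\in[N]$ is the input and never changes. The component $e$ is either a state of a test or a symbol $\dagger$, which lies below all test states and is absorbing until the end of the round.

The round starts by setting $e=1$ with probability $\theta$, and $e=\dagger$ otherwise. Then, for each $i=1,\dots,N-1$, the following is done $T$ times: if $e\ne\dagger$, replace $e$ by $\indic_{r>i}$, run a test of length $\nu$ on $e$, and replace $e$ by $\dagger$ if the output is $0$. Each of these operations is an increasing kernel. The round is \emph{successful} if it ends with $e\ne\dagger$, which has probability
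\[
s_r=\theta\,p_1^{T(r-1)}p_0^{T(N-r)} .
\]
By~\eqref{eq:test}, as $\nu\to\infty$,
\begin{equation}\label{eq:ratio}
s_N\to0,\qquad1\le s_N/s_1\le(1+2\cdot8^{-\nu})^{NT}\to1 .
\end{equation}

Consider a common-noise pair for one round, with inputs $r<r'$. Given the past, if neither trajectory is at $\dagger$, the probability that both pass the next test is at most the probability that the second does. In the $T$ tests with $i=r$ the input bits differ, and the probability that both pass is at most
\[
\tfrac12(p_0+p_1-\gamma)\le p_1(1-\gamma/2).
\]
Consequently,
\begin{equation}\label{eq:both}
\PP(\text{both succeed})\le s_{r'}(1-\gamma/2)^T\le s_N\,e^{-\gamma T/2},
\end{equation}
and $\gamma T=(21/16)^\nu\to\infty$.

\emph{The circuit.} Put $L=\lfloor1/(s_N\sqrt M)\rfloor$, and perform $M-1$ batches of $L$ rounds. After an unsuccessful round the state returns to $r$. After a successful round in batch $j$ it is replaced by the output value $M+1-j$, and is frozen from then on. During batch $j$, the frozen values $M+1-j<\dots<M$ are placed above all other states. At the end, all unfrozen states are sent to the output $1$.

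At the end of a round, the successful states form an up-set among the unfrozen states, and they are sent to the least frozen value. So this kernel is increasing, as is the final one, and we have defined a circuit.

At each time $e$ takes at most five values, and each value gives a chain $\{e\}\times[N]$. The frozen values can be appended to the chain $\{\dagger\}\times[N]$. The resulting chain contains the state with probability at least $1-\theta$. Between rounds the state space is itself a chain. This proves (i).

\emph{Estimates.} By~\eqref{eq:ratio}, we have $Ls_N\le M^{-1/2}$ and $Ls_1\to M^{-1/2}$. Since $e^{-(M-1)/\sqrt M}\le e^{-3\sqrt M/4}<M^{-1/2}$, we may fix $\nu$ so large that
\[
1-\frac{s_1}{s_N}\le\frac12,\qquad e^{-(M-1)Ls_1}\le M^{-1/2},\qquad\frac{s_N}{s_1}\,e^{-\gamma T/2}\le M^{-1/2}.
\]

From input $r$, the output is a function of the index of the first successful round, a geometric variable with parameter $s_r$. Two such geometric laws are at total variation distance at most $1-s_1/s_N$. The output $1$ has probability at most $e^{-(M-1)Ls_1}$, and any other output has probability at most $Ls_N$. This proves (ii).

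For (iii), equal outputs can arise in three ways. First, neither trajectory succeeds; this has probability at most $e^{-(M-1)Ls_1}$. Second, both have their first success in the same round; by~\eqref{eq:both}, this has probability at most
\[
\sum_{t\ge1}(1-s_1)^{t-1}s_N\,e^{-\gamma T/2}=\frac{s_N}{s_1}\,e^{-\gamma T/2}.
\]
Third, one succeeds alone and the other succeeds later in the same batch; conditioning on the noise up to the first success bounds this by $Ls_N$. Each of the three bounds is at most $M^{-1/2}$.
\end{proof}

\subsection{A standard filtration with no generating parameterization}

We now prove assertion 2) of Theorem~\ref{thm:sharp}. For $j\ge0$, put $M_j=100\cdot4^j$ and take the circuit of Lemma~\ref{lem:window} from $[M_{j+1}]$ to $[M_j]$, with $\theta=2^{-j-1}$. Place it between times $m_{j+1}$ and $m_j$, where $0=m_0>m_1>\cdots$ are determined by the lengths of the circuits. As the state spaces are finite, a compactness argument gives a Markov process ${(X_n)}_{n\le0}$ with these kernels. It is monotonic, each $A_{m_j}$ is a chain, and (i) gives the bound on the width and the chains $C_n$.

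By (ii), for $i<j$ the conditional laws of $X_{m_i}$ given any two values of $X_{m_j}$ are at total variation distance at most $2^{i-j}$. Hence (d) holds. By~\eqref{eq:width} and Theorem~\ref{thm:main}, the filtration $\FF$ is standard.

Let $(U_n)$ be any parameterization of $\FF$. There are measurable maps $f_n$ such that
\[
X_n=f_n\bigl({(X_t)}_{t<n},U_n\bigr).
\]
Fix $j\ge1$. Let ${(X'_t)}_{t\le m_j}$ be a copy of ${(X_t)}_{t\le m_j}$ independent of $(X,U)$, and continue it by $X'_n=f_n({(X'_t)}_{t<n},U_n)$ for $n>m_j$. Given the two histories up to time $m_j$, the continuations form a common-noise pair, almost surely.

By (ii), $\PP(X_{m_j}=X'_{m_j})\le3/\sqrt{M_j}$. Applying (iii) to each later circuit gives
\begin{equation}\label{eq:apart}
\PP(X_0=X'_0)\le\sum_{i=0}^j\frac3{\sqrt{M_i}}\le\frac35 .
\end{equation}
On the other hand, $X_0$ and $X'_0$ are conditionally independent and identically distributed given $U_{m_j+1},\dots,U_0$. Therefore
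\[
\PP(X_0=X'_0)=\EE\sum_a\PP(X_0=a\given U_{m_j+1},\dots,U_0)^2 .
\]
If the parameterization were generating, martingale convergence would make this tend to $1$ as $j\to\infty$, contradicting~\eqref{eq:apart}.\qed

\medskip
For monotonic processes with one layer, a trivial tail thus gives standardness in every bounded width. It gives a generating parameterization for real-valued processes, but not in width five. The intermediate cases are not settled here.

\begin{question}
Does every monotonic Markov process with trivial tail and state spaces of width at most two have a generating parameterization? What about widths three and four?
\end{question}

\end{document}
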